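\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tV}{\widetilde{V}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Entropic transport and the reduced volume]
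{Entropic optimal transport and Perelman's reduced volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add Perelman's $\cF$-functional to the action of $\cL$-optimal
transport, with a parameter $\kappa$, and prove that an entropy is convex
along the minimizers for every $\kappa$. Lott's convexity theorem is the
limit $\kappa \to 0$. We deduce the monotonicity of a family of quantities
that joins the reduced volume $\tV$ to the pointed Nash entropy $\cN$, and
the inequalities $\cN(\tau) \le \log \tV(\tau) \le (1-p) \cN(p\tau)$ for
$0<p<1$.
\end{abstract}

\maketitle

\section{Introduction}

A point in the spacetime of a Ricci flow carries two monotonic functions of
the backward time $\tau$. One is Perelman's reduced volume $\tV$
\cite[Section 7]{Perelman}, which is made from minimizing $\cL$-geodesics.
The other is the pointed Nash entropy $\cN$ \cite{Bamler,HN}, which is made
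from the conjugate heat kernel.

Lott \cite[Theorem 1]{Lott} traced the monotonicity of $\tV$ to a convexity
property of optimal transport with $\cL$-cost, a problem that goes back to
Topping \cite{Topping}. Let $c(\tau)$ be a displacement interpolation for
this cost between absolutely continuous measures, with velocity potential
$\phi$. Write $\cE(\rho \, \dvol) = \int_M \rho \log \rho \, \dvol$. Lott
proved that $\cE(c) + \int_M \phi \, dc + \frac n2 \log \tau$ is a convex
function of $\tau^{-1/2}$.

One may ask whether the convexity survives when the transported particles
also diffuse. We show that it does, at any strength of the noise, if the
diffusivity depends on time in the right way. For $\kappa \ge 0$, put
\begin{equation} \label{1.1}
\theta = \sqrt{\tau + \kappa^2}, \qquad s = \frac{1}{\theta}, \qquad
\epsilon = \frac{\kappa}{\theta}, \qquad p = \frac{2\kappa}{\theta+\kappa}.
\end{equation}
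To a curve of probability measures $c = \rho \, \dvol$ with velocity field
$v$, we assign the action
\begin{equation} \label{1.2}
\cA_\kappa(c) = \int \left( \theta \int_M (|v|^2 + R) \, dc +
\frac{\kappa^2}{\theta} \, \cF(c) \right) d\tau,
\end{equation}
where $\cF(c) = \int_M (|\nabla \log \rho|^2 + R) \, dc$ is Perelman's
$\cF$-functional. Thus $\cA_0$ is the action of $\cL$-optimal transport. If
$\kappa > 0$ then any two probability measures, given at times
$\tau_0 < \tau_1$, are joined by a canonical curve which is smooth on
$(\tau_0,\tau_1)$ and minimizes $\cA_\kappa$ on every compact subinterval.
We call it the \emph{$\kappa$-interpolation}. It has a velocity potential
$\phi$, determined up to a constant multiple of $s$; see Section
\ref{section2}. Our main result is the following.

\begin{theorem} \label{thm1}
Let $(M, g(\tau))$, $\tau \in [\tau_0,\tau_1] \subset [0,\infty)$, be a
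Ricci flow on a connected closed $n$-manifold. Given $\kappa > 0$, let
$c = (4\pi\tau)^{-n/2} e^{-f} \dvol$ be the $\kappa$-interpolation between
two arbitrary probability measures. Put
\begin{equation} \label{1.3}
E = \cE(c) + \frac n2 \log(4\pi\tau), \qquad \cH = E + \int_M \phi \, dc.
\end{equation}
Then for $\tau \in (\tau_0,\tau_1)$, the function $\cH$ is convex in
$s = (\tau+\kappa^2)^{-1/2}$. In fact,
\begin{align} \label{1.4}
\frac{d^2 \cH}{ds^2} & = 4\theta^4 \int_M \left( \tau \left| \Ric +
\Hess \phi - \frac{g}{2\tau} \right|^2 + \kappa^2 |\Hess(\phi - f)|^2
\right) dc \\
& \ge \frac{1 - \kappa^2 s^2}{n} \left( \frac{dE}{ds} \right)^2. \notag
\end{align}
The convexity and the lower bound in (\ref{1.4}) pass to the limit
$\kappa = 0$, where $\tau_0 > 0$ and $c$ is the displacement interpolation
between absolutely continuous measures.
\end{theorem}

The last assertion is made precise in Proposition \ref{prop4}. It contains
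Lott's theorem.

To state the application, suppose that the flow is smooth on $[0,T]$ and fix
$x_0 \in M$. For $0 < \kappa < \infty$, let $U$ be the solution of
\begin{equation} \label{1.5}
\frac{\partial U}{\partial \tau} = \epsilon \Delta U -
\frac{(1+\epsilon)^2}{4\epsilon} \, R \, U, \qquad U(0) = \delta_{x_0}.
\end{equation}
Define a normalized R\'enyi entropy by
\begin{equation} \label{1.6}
\cN_\kappa(\tau) = \frac{1}{1-p} \log \int_M U^p \, \dvol -
\frac n2 \log(4\pi p \tau) + \frac{n \log p}{2(1-p)}.
\end{equation}
Let $l$ and $K$ be the reduced distance and the conjugate heat kernel based
at $(x_0,0)$. Our normalizations are
\[
\tV(\tau) = \int_M (4\pi\tau)^{-\frac n2} e^{-l} \, \dvol, \qquad
\cN(\tau) = - \int_M K \log K \, \dvol - \frac n2 \log(4\pi\tau) - \frac n2.
\]
Put $\cN_0 = \log \tV$ and $\cN_\infty = \cN$.

\begin{theorem} \label{thm2}
The function $\cN_\kappa(\tau)$ is nonincreasing in $\tau$. It is continuous
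and nonincreasing in $\kappa \in [0,\infty]$. For $0 < \kappa < \infty$,
\begin{equation} \label{1.7}
\frac{1}{1-p} \log \tV(\tau) \le \cN_\kappa(\tau) \le \cN(p\tau).
\end{equation}
\end{theorem}

So the monotonicity of $\tV$ and that of $\cN$ are the two ends of a single
statement. Eliminating $\kappa$ gives a comparison between them in which
neither the dimension nor the curvature appears.

\begin{corollary} \label{cor1}
For all $\tau \in (0,T]$ and $p \in (0,1)$,
\begin{equation} \label{1.8}
\cN(\tau) \le \log \tV(\tau) \le (1-p) \, \cN(p\tau).
\end{equation}
In particular, every ancient Ricci flow on a closed manifold has
$\lim_{\tau \to \infty} \log \tV(\tau) = \lim_{\tau \to \infty} \cN(\tau)$
in $[-\infty,0]$.
\end{corollary}

We prove these results for all flows $\partial_\tau g = 2\cS$ that satisfy
M\"uller's condition $\cD \ge 0$ \cite{Muller}, which is recalled in Section
\ref{section3}. Then $R$ is replaced by $\Tr \cS$, and the identity in
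(\ref{1.4}) takes the form (\ref{3.9}).

Lott's theorem has been developed in several directions. Brendle
\cite{Brendle} gave a pointwise version and a Pr\'ekopa--Leindler inequality.
Huang \cite{Huang} extended the theorem to flows with $\cD \ge 0$, and
Flaim--Hupp \cite{FH} characterized this condition by entropy convexity and
related properties. Kopfer--Streets \cite{KS} treated generalized Ricci flow.
These convexity results concern noiseless transport. We do not claim novelty
for the conclusion of Theorem \ref{thm1} at $\kappa = 0$. There the convexity
is due to Lott and Huang, and the quadratic term, which is of the type
studied in \cite{EKS}, could also be extracted from Topping's Jacobian
calculation. What is new is the range $\kappa > 0$, along with its
consequences.

On a static manifold, the addition of Fisher information to the kinetic
energy gives Schr\"odinger's problem \cite{CGP,Leonard}. The convexity of
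entropy along its solutions was studied by L\'eonard \cite{Leonard2},
Conforti \cite{Conforti} and Ripani \cite{Ripani}. We take from this theory
the idea of using a forward and a backward potential, and the idea of
recovering displacement convexity in a small noise limit; see also
\cite{BM,Mikami}. A different interpolation between heat flow and Wasserstein
geodesics was given by S.~Li and X.-D.~Li \cite{LL}.

The equality of limits in Corollary \ref{cor1} was proved by Xu \cite{Xu} for
noncollapsed Type I solutions, by Ma--Zhang \cite{MZ} under other curvature
and noncollapsing hypotheses, and by Chan--Ma--Zhang \cite{CMZ} when there is
a smooth asymptotic shrinker. We need none of these hypotheses. On the other
hand, those papers allow $M$ to be noncompact, which we do not.

The paper is arranged as follows. Section \ref{section2} constructs the
$\kappa$-interpolations. Section \ref{section3} proves Theorem \ref{thm1} for
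$\kappa > 0$, and Section \ref{section4} takes the limit $\kappa \to 0$. In
Section \ref{section5} we show that $\cN_\kappa$ is monotonic in $\tau$. In
Section \ref{section6} we vary $\kappa$ and finish the proofs of Theorem
\ref{thm2} and Corollary \ref{cor1}.

As for the method, all of the calculations are Eulerian. They are rigorous
for arbitrary endpoints because a $\kappa$-interpolation is smooth and
positive at intermediate times. Section \ref{section4} therefore gives a
proof of Lott's theorem by Eulerian calculus and approximation, a possibility
that was raised in \cite[Section 7]{Lott}.

\section{Otto calculus with a Fisher information term} \label{section2}

Let $M$ be a connected closed $n$-manifold and let $g(\tau)$,
$\tau \in [\tau_0,\tau_1] \subset [0,\infty)$, be a smooth family of metrics.
Write
\[
\frac{\partial g}{\partial \tau} = 2\cS, \qquad S = \Tr \cS.
\]
Ricci flow is the case $\cS = \Ric$. From now on we read $S$ for $R$ in
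(\ref{1.2}), in (\ref{1.5}) and in $\cF$. We write $P(M)$ for the Borel
probability measures and $P^\infty(M)$ for those with a smooth positive
density. Measures that are not absolutely continuous have $\cE = \infty$.

By a \emph{path} we mean a continuous, piecewise smooth curve $c$ in
$P^\infty(M)$, along with a vector field $v$ that is piecewise smooth in
time, such that
\begin{equation} \label{2.1}
\frac{d}{d\tau} \int_M u \, dc = \int_M (\partial_\tau u + du(v)) \, dc
\end{equation}
for all smooth $u$. This condition does not involve the metric. If
$c = \rho \, \dvol$ then it says that
$\partial_\tau \rho + S\rho + \dv(\rho v) = 0$.

Fix $\kappa > 0$. We will often use the relations
\[
\tau = (\theta-\kappa)(\theta+\kappa), \quad
\frac{d\theta}{d\tau} = \frac{1}{2\theta}, \quad
\frac{ds}{d\tau} = -\frac{1}{2\theta^3}, \quad
p\tau = 2\kappa(\theta-\kappa), \quad
1-p = \frac{\theta-\kappa}{\theta+\kappa}.
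\]
Put $q_\pm = (1\pm\epsilon)^2/(4\epsilon)$ and consider the linear equations
\begin{equation} \label{2.2}
\partial_\tau U = \epsilon \Delta U - q_+ S U, \qquad
\partial_\tau V = - \epsilon \Delta V + q_- S V.
\end{equation}
Their coefficients are smooth, including at $\tau = 0$. As $q_+ - q_- = 1$,
they are adjoint, so $\int_M UV \, \dvol$ is constant. Let
$G(y,\tau;x,\tau') > 0$, $\tau > \tau'$, be the fundamental solution of the
first one.

We use a theorem of Beurling \cite{Beurling} and Jamison \cite{Jamison}.
\emph{If $k$ is a positive continuous function on $M \times M$ and
$\mu_0, \mu_1 \in P(M)$, then there is a unique product
$\alpha_0 \otimes \alpha_1$ of finite measures such that
$k \cdot \alpha_0 \otimes \alpha_1$ has marginals $\mu_0$ and $\mu_1$.} We
apply it with $k(x,y) = G(y,\tau_1;x,\tau_0)$.

\begin{definition}
The $\kappa$-interpolation from $\mu_0$ to $\mu_1$ is
$c(\tau) = UV \, \dvol$, $\tau_0 < \tau < \tau_1$, where
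\[
U(y,\tau) = \int_M G(y,\tau;x,\tau_0) \, d\alpha_0(x), \qquad
V(x,\tau) = \int_M G(y,\tau_1;x,\tau) \, d\alpha_1(y).
\]
\end{definition}

The functions $U$ and $V$ are smooth positive solutions of (\ref{2.2}). The
conditions on the marginals are $\mu_0 = V(\tau_0) \alpha_0$ and
$\mu_1 = U(\tau_1) \alpha_1$. Hence $c(\tau) \in P^\infty(M)$, and
$c(\tau) \to \mu_i$ weakly as $\tau \to \tau_i$. If
$\mu_0, \mu_1 \in P^\infty(M)$ then $U$ and $V$ are smooth and positive on
$M \times [\tau_0,\tau_1]$.

Define $\chi_\pm$, $\phi_\pm$, $\phi$ and $f$ by
\begin{gather}
\chi_+ = -2\kappa \log \left( (4\pi p\tau)^{\frac n2} U \right), \qquad
\chi_- = 2\kappa \log \left( p^{-\frac n2} V \right), \label{2.3} \\
\chi_\pm = (\theta \pm \kappa) \, \phi_\pm = \theta \phi \pm \kappa f.
\label{2.4}
\end{gather}
Then $UV = (4\pi\tau)^{-n/2} e^{-f}$. Replacing $(\alpha_0,\alpha_1)$ by
$(a\alpha_0, a^{-1}\alpha_1)$ adds a constant multiple of $s$ to $\phi$.
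Substituting (\ref{2.3}) into (\ref{2.2}) gives
\begin{equation} \label{2.5}
2\theta \, \partial_\tau \chi_\pm = \pm 2\kappa \Delta \chi_\pm -
|\nabla \chi_\pm|^2 + (\theta\pm\kappa)^2 S \mp \frac{n\kappa}{\theta\mp\kappa}.
\end{equation}
The difference and the sum of these two equations are
\begin{align}
\partial_\tau f & = \Delta \phi - \langle \nabla \phi, \nabla f \rangle + S -
\frac{n}{2\tau}, \label{2.6} \\
2 \, \partial_\tau (\theta\phi) & = \theta \left( S - |\nabla \phi|^2 \right) +
\frac{\kappa^2}{\theta} \left( 2\Delta f - |\nabla f|^2 + S - \frac n\tau
\right). \label{2.7}
\end{align}
Equation (\ref{2.6}) says that $c$ is a path with velocity $\nabla \phi$. The
next proposition identifies (\ref{2.7}) as the Euler--Lagrange equation of
$\cA_\kappa$.

\begin{proposition} \label{prop1}
Let $\bar c = (4\pi\tau)^{-n/2} e^{-\bar f} \dvol$ be a path with velocity
$\bar v$, defined on $[\tau',\tau''] \subset (\tau_0,\tau_1)$. Then
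\begin{align} \label{2.8}
\cA_\kappa(\bar c) = {} & 2\theta \int_M \phi \, d\bar c \,
\bigg|_{\tau'}^{\tau''} + \int_{\tau'}^{\tau''} \frac{n\kappa^2}{\theta\tau}
\, d\tau \\
& + \int_{\tau'}^{\tau''} \int_M \left( \theta |\bar v - \nabla \phi|^2 +
\frac{\kappa^2}{\theta} |\nabla \bar f - \nabla f|^2 \right) d\bar c \, d\tau.
\notag
\end{align}
Hence $c$ is the unique minimizer of $\cA_\kappa$ on $[\tau',\tau'']$ with
its endpoints. If $\tau_0 > 0$ and $\mu_0,\mu_1 \in P^\infty(M)$ then we can
take $[\tau',\tau''] = [\tau_0,\tau_1]$.
\end{proposition}
\begin{proof}
We have $\int_M \Delta f \, d\bar c = \int_M \langle \nabla f, \nabla \bar f
\rangle \, d\bar c$. By (\ref{2.1}) and (\ref{2.7}), the derivative of
$2\theta \int_M \phi \, d\bar c$ is therefore
\[
\int_M \left[ \theta \left( 2\langle \nabla\phi, \bar v \rangle -
|\nabla\phi|^2 + S \right) + \frac{\kappa^2}{\theta} \left( 2 \langle
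\nabla f, \nabla \bar f \rangle - |\nabla f|^2 + S - \frac n\tau \right)
\right] d\bar c.
\]
Complete the squares and integrate in $\tau$.
\end{proof}

Put $\Phi = \int_M \phi \, dc$, so that $\cH = E + \Phi$. Since
$E = -\int_M f \, dc$, equations (\ref{2.6}) and (\ref{2.8}) give
\begin{align}
\frac{dE}{d\tau} & = - \int_M \left( S + \Delta\phi - \frac{n}{2\tau} \right)
dc, \label{2.9} \\
\frac{d}{d\tau} (2\theta\Phi) & = \theta \int_M (|\nabla\phi|^2 + S) \, dc +
\frac{\kappa^2}{\theta} \left( \cF(c) - \frac n\tau \right). \label{2.10}
\end{align}

\section{Convexity of the entropy} \label{section3}

In this section we compute the first two derivatives of $\cH$. M\"uller's
quantity \cite{Muller}, written in backward time, is
\[
\cD(X) = -\partial_\tau S - \Delta S - 2|\cS|^2 +
\langle 4 \dv \cS - 2\nabla S, X \rangle + 2(\Ric - \cS)(X,X).
\]
It vanishes identically for a Ricci flow. \emph{For the rest of the paper we
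assume that $\cD(X) \ge 0$ for all tangent vectors $X$.} Scaling $X$ shows
that then $\Ric \ge \cS$.

For a function $u$ on spacetime, put
\begin{align*}
A(u) & = 2\partial_\tau u + |\nabla u|^2 - S + \frac u\tau, \\
B(u) & = 2\Delta u - |\nabla u|^2 + S + \frac{u-n}{\tau}, \\
Q(u) & = 2 \left| \cS + \Hess u - \frac{g}{2\tau} \right|^2 + \cD(\nabla u).
\end{align*}
The reduced distance solves $A = 0$, while $A = B$ is the conjugate heat
equation for $(4\pi\tau)^{-n/2} e^{-u}$. The following lemma is Perelman's
identity \cite[Proposition 9.1]{Perelman}, written for a function that need
not solve any equation. For the term $\cD$, compare \cite{CGT,Muller}.

\begin{lemma} \label{lem1}
Let $u$ be smooth and put
$\Lambda = \Delta - \nabla u \cdot \nabla + \frac{1}{2\tau}$. Then
\begin{equation} \label{3.1}
\left( \partial_\tau + \nabla u \cdot \nabla + \frac{3}{2\tau} \right) B(u) =
\Lambda A(u) - Q(u).
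\end{equation}
\end{lemma}
\begin{proof}
The variation formulas for $\Delta$ and $g^{-1}$ give
\begin{align*}
\partial_\tau B = {} & \Lambda (2\partial_\tau u) - 4 \langle \cS, \Hess u
\rangle - \langle 4\dv \cS - 2\nabla S, \nabla u \rangle \\
& + 2\cS(\nabla u,\nabla u) + \partial_\tau S - \frac{u-n}{\tau^2}.
\end{align*}
By the Bochner formula,
\begin{align*}
\Lambda (2\partial_\tau u - A) = {} & \Lambda \left( -|\nabla u|^2 + S -
\frac u\tau \right) \\
= {} & -2|\Hess u|^2 - 2\Ric(\nabla u,\nabla u) + \Delta S -
\langle \nabla u, \nabla B \rangle \\
& + \frac{3|\nabla u|^2 + S - 2\Delta u}{2\tau} - \frac{u}{2\tau^2}.
\end{align*}
Insert the second formula into the first and add
$\langle \nabla u, \nabla B \rangle + \frac{3}{2\tau} B$. The result is
\[
\Lambda A - 2|\cS + \Hess u|^2 + \frac{2(S + \Delta u)}{\tau} -
\frac{n}{2\tau^2} - \cD(\nabla u),
\]
which equals $\Lambda A - Q$.
\end{proof}

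If one puts $\chi_\pm = (\theta\pm\kappa) u$ in (\ref{2.5}), for any function
$u$, then the left side minus the right side is
$\theta(\theta\pm\kappa)(A(u) \mp \epsilon B(u))$. Consequently
\begin{equation} \label{3.2}
A(\phi_\pm) = \pm \epsilon B(\phi_\pm).
\end{equation}
Introduce the operators
\[
\cP_\pm = \partial_\tau \mp \epsilon\Delta + (1\pm\epsilon) \nabla\phi_\pm
\cdot \nabla = \partial_\tau + \nabla\phi \cdot \nabla \mp
\epsilon (\Delta - \nabla f \cdot \nabla),
\]
where the second form comes from (\ref{2.4}). As
$\int_M (\Delta - \nabla f \cdot \nabla) u \, dc = 0$, for either sign we
have
\begin{equation} \label{3.3}
\frac{d}{d\tau} \int_M u \, dc = \int_M \cP_\pm u \, dc.
\end{equation}
Define
\begin{align} \label{3.4}
j_\pm & = \tau(\theta\pm\kappa) \int_M B(\phi_\pm) \, dc \\
& = \int_M \left( 2\tau\Delta\chi_\pm - (\theta\mp\kappa) |\nabla\chi_\pm|^2 +
(\theta\pm\kappa)(\tau S - n) + \chi_\pm \right) dc. \notag
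\end{align}

\begin{proposition} \label{prop2}
Along a $\kappa$-interpolation,
\begin{equation} \label{3.5}
\frac{dj_\pm}{d\tau} = -\tau(\theta\pm\kappa) \int_M Q(\phi_\pm) \, dc \le 0
\end{equation}
and
\begin{equation} \label{3.6}
\frac{d\cH}{ds} = \frac12 (j_+ + j_-).
\end{equation}
\end{proposition}
\begin{proof}
Equations (\ref{3.1}) and (\ref{3.2}) give
\[
\left( \cP_\pm + \frac{3\mp\epsilon}{2\tau} \right) B(\phi_\pm) = -Q(\phi_\pm).
\]
The logarithmic derivative of $\tau(\theta\pm\kappa)$ is
$\frac1\tau + \frac{\theta\mp\kappa}{2\theta\tau} =
\frac{3\mp\epsilon}{2\tau}$. Hence (\ref{3.5}) follows from (\ref{3.3}).

Next, put $\chi_\pm = \theta\phi \pm \kappa f$ in (\ref{3.4}) and use
$\int_M \langle \nabla\phi, \nabla f \rangle \, dc = \int_M \Delta\phi \, dc$.
We obtain
\begin{equation} \label{3.7}
\frac12 (j_+ + j_-) = \theta^3 \int_M (2\Delta\phi - |\nabla\phi|^2 + S) \, dc
- \theta\kappa^2 \cF(c) + \theta(\Phi - n).
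\end{equation}
On the other hand, (\ref{2.9}) and (\ref{2.10}) give
\begin{align} \label{3.8}
\frac{dE}{ds} & = \theta^3 \int_M (2S + 2\Delta\phi) \, dc -
\frac{n\theta^3}{\tau}, \\
\frac{d\Phi}{ds} & = -\theta^3 \int_M (|\nabla\phi|^2 + S) \, dc -
\theta\kappa^2 \cF(c) + \frac{n\theta\kappa^2}{\tau} + \theta\Phi. \notag
\end{align}
Since $\theta^2 - \kappa^2 = \tau$, the sum of these is (\ref{3.7}).
\end{proof}

\begin{corollary} \label{cor2}
Put $h = \phi - f$. Then
\begin{align} \label{3.9}
\frac{d^2\cH}{ds^2} & = 2\theta^4 \int_M \Big( \tau Q(\phi) + 2\kappa^2
|\Hess h|^2 + 2\kappa^2 (\Ric - \cS)(\nabla h,\nabla h) \Big) \, dc \\
& \ge \frac{1-\kappa^2 s^2}{n} \left( \frac{dE}{ds} \right)^2. \notag
\end{align}
In particular, Theorem \ref{thm1} holds for $\kappa > 0$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop2},
\[
\frac{d^2\cH}{ds^2} = \theta^3 \tau \int_M \big( (\theta+\kappa) Q(\phi_+) +
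(\theta-\kappa) Q(\phi_-) \big) \, dc.
\]
From (\ref{2.4}),
\begin{equation} \label{3.10}
\phi_\pm = \phi \mp \frac{\kappa}{\theta\pm\kappa} \, h.
\end{equation}
Now $Q(u)$ is a polynomial of degree two in $(\nabla u, \Hess u)$, with
quadratic part $Q_2(u) = 2|\Hess u|^2 + 2(\Ric-\cS)(\nabla u,\nabla u)$. When
we expand about $\phi$, the terms that are linear in $h$ cancel, and
\[
(\theta+\kappa) Q(\phi_+) + (\theta-\kappa) Q(\phi_-) =
2\theta \, Q(\phi) + \frac{2\theta\kappa^2}{\tau} \, Q_2(h).
\]
This gives the identity. For the inequality, discard the nonnegative terms
$Q_2(h)$ and $\cD(\nabla\phi)$. By (\ref{2.9}) and Cauchy--Schwarz,
\[
4\theta^4\tau \int_M \left| \cS + \Hess\phi - \frac{g}{2\tau} \right|^2 dc \ge
\frac{4\theta^4\tau}{n} \left( \frac{dE}{d\tau} \right)^2 =
\frac{\tau}{n\theta^2} \left( \frac{dE}{ds} \right)^2.
\]
Finally, $\tau/\theta^2 = 1 - \kappa^2 s^2$.
\end{proof}

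\begin{remark}
For $\kappa > 0$ the measure $c(\tau)$ has full support. So for a Ricci flow,
if $d^2\cH/ds^2$ vanishes at a single time then $\phi - f$ is constant at
that time and $\Ric + \Hess f = \frac{g}{2\tau}$. That is, $g(\tau)$ is a
gradient shrinking soliton and $c(\tau)$ is its soliton measure.
\end{remark}

\begin{remark}
The time dependence of $\epsilon$ can be explained as follows. Given any
function $\epsilon(\tau)$ with values in $(0,1)$, the substitution
$U = \exp(-\frac{1+\epsilon}{2\epsilon} u)$ removes the gradient term from
the equation $A(u) = \epsilon B(u)$. It leaves a multiple of $U \log U$,
unless $\epsilon' = -\epsilon(1-\epsilon^2)/(2\tau)$. The solutions of this
ODE are the functions $\kappa/\theta$.
\end{remark}

\section{The limit $\kappa \to 0$} \label{section4}

In this section we recover the noiseless case. Assume that $\tau_0 > 0$. We
use Perelman's normalization
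$\cL(\gamma) = \int \sqrt\tau \, (|\dot\gamma|^2 + S) \, d\tau$. Let
$C^{\tau',\tau''}(\mu',\mu'')$ be the optimal transport cost from $\mu'$ to
$\mu''$, where the cost of a pair of points is the infimum of $\cL$ over
curves joining them in time $[\tau',\tau'']$. It is weakly continuous in
$(\mu',\mu'')$.

We recall the following facts from \cite{BB} and
\cite[Chapters 7--10]{Villani}; see also \cite{Lott,Topping}. Let
$\mu_0,\mu_1$ be absolutely continuous. For $\tau \in (\tau_0,\tau_1)$ and
$m \in P(M)$,
\begin{equation} \label{4.1}
C^{\tau_0,\tau}(\mu_0,m) + C^{\tau,\tau_1}(m,\mu_1) \ge
C^{\tau_0,\tau_1}(\mu_0,\mu_1).
\end{equation}
Equality holds for exactly one measure $m = c(\tau)$, which is absolutely
continuous. The curve $c$ is the displacement interpolation, and its
restrictions to subintervals are again displacement interpolations. There is
a probability measure $\Pi$ on minimizing $\cL$-geodesics such that $c(\tau)$
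is the law of $\gamma(\tau)$. The speeds of these geodesics are uniformly
bounded. With $\phi$ the potential of \cite{Lott}, the function
$\Phi = \int_M \phi \, dc$ satisfies
\begin{equation} \label{4.2}
2\sqrt\tau \, \Phi(\tau) - 2\sqrt{\tau_0} \, \Phi(\tau_0) =
C^{\tau_0,\tau}(\mu_0,c(\tau)) = \int \cL(\gamma|_{[\tau_0,\tau]}) \, d\Pi.
\end{equation}
In particular, $\Phi$ is smooth.

We also use the theorem of Otto--Westdickenberg
\cite[Proposition 4.3]{OW}. \emph{For a fixed metric, the infimum of
$\int_0^1 \int_M |v|^2 \, dc \, dt$ over smooth paths between two elements of
$P^\infty(M)$ is the square of their Wasserstein distance $W_2$.}

\begin{proposition} \label{prop3}
If $\mu_0,\mu_1 \in P^\infty(M)$ then the infimum of $\cA_0$ over paths from
$\mu_0$ to $\mu_1$ is $C^{\tau_0,\tau_1}(\mu_0,\mu_1)$.
\end{proposition}
\begin{proof}
The action $\cA_0$ of a path is the $\mu_0$-average of the $\cL$-lengths of
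the flow lines of $v$. So it is at least $C^{\tau_0,\tau_1}(\mu_0,\mu_1)$.

For the converse, divide $[\tau_0,\tau_1]$ into intervals
$I_i = [t_{i-1},t_i]$ of length $\delta$, and put $g_i = g(t_i)$. With
respect to $g_i$,
\[
W_2(c(t_{i-1}),c(t_i))^2 \le \delta \int \int_{I_i} |\dot\gamma|_{g_i}^2 \,
d\tau \, d\Pi.
\]
Move each interior node $c(t_i)$ into $P^\infty(M)$ by a sufficiently small
amount, at most $\delta$, and join consecutive nodes using the
Otto--Westdickenberg theorem. This gives a path $\bar c$ from $\mu_0$ to
$\mu_1$ with
\[
\int_{I_i} \int_M |\bar v|_{g_i}^2 \, d\bar c \, d\tau \le
\int \int_{I_i} |\dot\gamma|_{g_i}^2 \, d\tau \, d\Pi + \delta^2.
\]
The right side is $O(\delta)$, so $W_2(\bar c(\tau),c(\tau)) = O(\delta)$ for
all $\tau$. As $\sqrt\tau \, g$ and $\sqrt\tau \, S$ are Lipschitz on
spacetime, summing over $i$ gives
$\cA_0(\bar c) \le \int \cL \, d\Pi + O(\delta)$.
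\end{proof}

\begin{proposition} \label{prop4}
Let $c$ be the displacement interpolation between absolutely continuous
measures, and define $E$ and $\cH$ by (\ref{1.3}). Then
$\cH : [\tau_0,\tau_1] \to (-\infty,\infty]$ is convex in $s = \tau^{-1/2}$.
In the interior of the interval where $\cH$ is finite,
$\frac{d^2\cH}{ds^2} \ge \frac1n \left( \frac{dE}{ds} \right)^2$ in the sense
of distributions.
\end{proposition}
\begin{proof}
Suppose first that $\mu_0$ and $\mu_1$ have finite entropy. Using the heat
flow of the fixed metric $g(\tau_i)$, choose $\mu_i^k \in P^\infty(M)$ with
$\mu_i^k \to \mu_i$ and $\cE(\mu_i^k) \to \cE(\mu_i)$. For a fixed path,
$\cA_\kappa \to \cA_0$ as $\kappa \to 0$. By Propositions \ref{prop1} and
\ref{prop3}, we can choose $\kappa_k \to 0$ so that the
$\kappa_k$-interpolation $c_k$ from $\mu_0^k$ to $\mu_1^k$ has
\[
\cA_{\kappa_k}(c_k) \le C^{\tau_0,\tau_1}(\mu_0^k,\mu_1^k) + \frac1k.
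\]
We have $\cF \ge \min S$ and $0 \le \theta - \sqrt\tau = O(\kappa^2)$. Hence,
uniformly over subintervals,
\[
\cA_{\kappa_k}(c_k|_{[\tau',\tau'']}) \ge
C^{\tau',\tau''}(c_k(\tau'),c_k(\tau'')) - O(\kappa_k^2).
\]
Apply this to $[\tau_0,\tau]$ and $[\tau,\tau_1]$. It follows that every weak
limit point of $c_k(\tau)$ gives equality in (\ref{4.1}), so
$c_k(\tau) \to c(\tau)$. It also follows that
$\cA_{\kappa_k}(c_k|_{[\tau_0,\tau]})$ is uniformly bounded and converges to
$C^{\tau_0,\tau}(\mu_0,c(\tau))$. Normalize the potentials so that
$\Phi_k(\tau_0) = \Phi(\tau_0)$. By (\ref{2.10}) and (\ref{4.2}),
$\Phi_k \to \Phi$ pointwise and boundedly.

Fix $b \in {\mathbb R}$ and $N > n$. For large $k$, Corollary \ref{cor2}
shows that along $c_k$,
\begin{equation} \label{4.3}
\frac{d^2\cH}{ds^2} \ge 2b \, \frac{dE}{ds} - Nb^2.
\end{equation}
Let $Z$ be the solution of $\frac{dZ}{ds} - 2bZ = 2b\Phi + Nb^2 s$ that
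vanishes at $\tau_0$, and put $Y = \cH + Z$. Then (\ref{4.3}) is equivalent
to $Y_{ss} \ge 2bY_s$. This says that $Y$ is convex in the variable
$e^{2bs}$, or in $s$ if $b = 0$.

Consider the resulting inequality among the values of $Y$ at $\tau_0$, $\tau$
and $\tau_1$, and let $k \to \infty$. The terms $s$, $\Phi$ and $Z$ converge.
The entropy converges at $\tau_0$ and $\tau_1$, and is lower semicontinuous
at $\tau$. So the same inequality holds along $c$.

In general, we can apply this argument to any subinterval at whose ends the
entropy is finite. Doing so changes $Z$ only by a multiple of $e^{2bs}$. If
the entropy is infinite at one end then the inequality is trivial. Taking
$b = 0$ proves the convexity. For general $b$, we find that (\ref{4.3}) holds
along $c$ in the sense of distributions, in the interior of the interval
where $\cH$ is finite. There $d^2\cH/ds^2$ is a nonnegative measure. Taking
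the supremum over rational $b$, its absolutely continuous part has density at
least $\frac1N (dE/ds)^2$. Now let $N \to n$.
\end{proof}

The proof of Theorem \ref{thm1} is now complete.

\section{Monotonicity of the R\'enyi entropies} \label{section5}

We now let one endpoint be a point mass at $\tau = 0$. Suppose that $g$ is
smooth on $[0,T]$. Fix $x_0 \in M$ and $\kappa > 0$, and let
$U = G(\cdot,\tau;x_0,0)$ be the solution of (\ref{1.5}).

\begin{definition}
The $\kappa$-reduced distance and the $\kappa$-reduced volume are
\[
l_\kappa = -p \log \left( (4\pi p\tau)^{\frac n2} U \right), \qquad
\tV_\kappa(\tau) = \int_M (4\pi\tau)^{-\frac n2} e^{-l_\kappa} \, \dvol.
\]
\end{definition}

In these terms, (\ref{1.6}) reads
\begin{equation} \label{5.1}
\cN_\kappa = \frac{1}{1-p} \log \tV_\kappa =
\frac{\theta+\kappa}{\theta-\kappa} \log \tV_\kappa.
\end{equation}

We need some standard properties of fundamental solutions, which come from
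the parametrix construction \cite[Chapter 24]{Chow}. For $\tau > 0$, the
function $U$ depends smoothly on parameters in the coefficients of the
equation. Let $d$ be the $g(0)$-distance from $x_0$. For fixed $\kappa$,
since $\epsilon(0) = 1$, we have
\begin{equation} \label{5.2}
U \le C\tau^{-\frac n2} e^{-\frac{d^2}{C\tau}}, \qquad
\lim_{\tau \to 0} \, (4\pi\tau)^{\frac n2} \,
U(\exp_{x_0}(\sqrt\tau \xi),\tau) = e^{-\frac{|\xi|^2}{4}},
\end{equation}
the limit being locally uniform in $\xi \in T_{x_0}M$.

Take $\tau_1 \in (0,T]$ and $\mu_1 \in P^\infty(M)$. Let $c$ be the
$\kappa$-interpolation from $\delta_{x_0}$ at time $0$ to $\mu_1$ at time
$\tau_1$, normalized by $\alpha_0 = \delta_{x_0}$. Then $\phi_+ = l_\kappa$.
The function $V$ is smooth and positive on $M \times [0,\tau_1]$, with
$V(x_0,0) = 1$. Hence $\chi_-$ is smooth on $M \times [0,\tau_1]$, with
$\chi_-(x_0,0) = 0$. From (\ref{2.4}) and (\ref{3.10}),
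\begin{equation} \label{5.3}
\frac{\phi - f}{1-\kappa s} = \frac{\phi_- - \phi_+}{p} =
\frac{l_\kappa - f}{1-p}.
\end{equation}
Note that $\cH = \int_M (\phi - f) \, dc$, and that $\tau = 0$ corresponds to
$s = 1/\kappa$.

\begin{lemma} \label{lem2}
Put $a = |\nabla\chi_-|^2(x_0,0)$. As $\tau \to 0$,
\[
\int_M l_\kappa \, dc \to \frac n2, \qquad \cH \to 0, \qquad j_+ \to 0,
\qquad j_- \to -2\kappa a.
\]
\end{lemma}
\begin{proof}
With $y = (4\pi p\tau)^{n/2} U$, we have
$l_\kappa U = -p(4\pi p\tau)^{-n/2} y \log y$. As $y$ is bounded,
$|y \log y| \le C\sqrt y$. By (\ref{5.2}) and dominated convergence,
\[
\int_M l_\kappa \, dc \to \int_{{\mathbb R}^n} \frac{|\xi|^2}{4} \,
(4\pi)^{-\frac n2} e^{-\frac{|\xi|^2}{4}} \, d\xi = \frac n2.
\]
The limit of $j_-$ can be read off from (\ref{3.4}), since $\chi_-$ is smooth
and $c(\tau) \to \delta_{x_0}$. Next, (\ref{2.5}) and (\ref{3.3}) give
\[
\frac{d}{d\theta} \int_M \chi_- \, dc = 2\theta \int_M \cP_- \chi_- \, dc =
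\int_M \left( |\nabla\chi_-|^2 + (\theta-\kappa)^2 S +
\frac{n\kappa}{\theta+\kappa} \right) dc.
\]
This tends to $a + \frac n2$, while $\int_M \chi_- \, dc \to 0$. Hence
$\int_M \phi_- \, dc = \frac{1}{\theta-\kappa} \int_M \chi_- \, dc$ tends to
$a + \frac n2$. By (\ref{5.3}), $\cH/(1-\kappa s) \to a$.

Thus $\cH$ extends continuously by zero to $s = 1/\kappa$, where it has left
derivative $-\kappa a$. As it is convex, $d\cH/ds \to -\kappa a$. Equation
(\ref{3.6}) now shows that $j_+ \to 0$.
\end{proof}

\begin{corollary} \label{cor3}
We have $j_\pm \le 0$ on $(0,\tau_1]$. Furthermore, $B(l_\kappa) \le 0$ on
$M \times (0,T]$.
\end{corollary}
\begin{proof}
The first claim follows from (\ref{3.5}) and Lemma \ref{lem2}. It says in
particular that $\int_M B(l_\kappa) \, d\mu_1 \le 0$ at time $\tau_1$. Both
$\tau_1$ and $\mu_1$ were arbitrary.
\end{proof}

The second claim is the analog of Perelman's Harnack inequality
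\cite[Corollary 9.3]{Perelman}. The device of pairing with an arbitrary
solution of the adjoint equation is also his; see \cite{Ni}.

The next argument is modeled on the proof of reduced volume monotonicity in
\cite[Section 7]{Lott}.

\begin{proposition} \label{prop5}
For $0 < \kappa < \infty$, the function $\cN_\kappa(\tau)$ is nonincreasing
in $\tau$.
\end{proposition}
\begin{proof}
Since $\cH$ is convex in $s$ and vanishes at $s = 1/\kappa$, the quotient
$\cH/(1-\kappa s)$ is nonincreasing in $s$. Hence it is nondecreasing in
$\tau$. We have $\tV_\kappa = \int_M e^{f - l_\kappa} \, dc$. By (\ref{5.3})
and Jensen's inequality,
\begin{equation} \label{5.4}
\frac{\cH}{1-\kappa s} = \frac{1}{1-p} \int_M (l_\kappa - f) \, dc \ge
-\cN_\kappa,
\end{equation}
with equality when $l_\kappa - f$ is spatially constant. Choose
\begin{equation} \label{5.5}
\mu_1 = \frac{(4\pi\tau_1)^{-\frac n2} e^{-l_\kappa(\tau_1)}}
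{\tV_\kappa(\tau_1)} \, \dvol.
\end{equation}
Then equality holds in (\ref{5.4}) at $\tau_1$. For $\tau < \tau_1$, it
follows that $-\cN_\kappa(\tau) \le -\cN_\kappa(\tau_1)$.
\end{proof}

\section{Reduced volume and Nash entropy} \label{section6}

In this section we study the dependence of $\cN_\kappa$ on $\kappa$. We keep
the notation of Section \ref{section5}, with $\mu_1$ given by (\ref{5.5}).
Let $\bar j_\pm$ be the mean value of $j_\pm$, with respect to $ds$, over the
interval $s(\tau_1) \le s \le 1/\kappa$. Both partial derivatives of
$\cN_\kappa(\tau)$ turn out to be governed by $j_-$ alone.

\begin{proposition} \label{prop6}
At time $\tau_1$,
\begin{equation} \label{6.1}
\frac{\partial \cN_\kappa}{\partial \tau} =
\frac{j_-}{2\theta(\theta-\kappa)^2}, \qquad
\frac{\partial \cN_\kappa}{\partial \kappa} = \frac{\bar j_-}{\kappa\theta}.
\end{equation}
Consequently, for all $\tau \in (0,T]$ and $\kappa \in (0,\infty)$,
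\begin{equation} \label{6.2}
\frac{2(\theta-\kappa)^2}{\kappa} \, \frac{\partial \cN_\kappa}{\partial \tau}
\le \frac{\partial \cN_\kappa}{\partial \kappa} \le 0.
\end{equation}
\end{proposition}
\begin{proof}
We will use
\begin{equation} \label{6.3}
\partial_\tau \log \frac{\theta+\kappa}{\theta-\kappa} =
-\frac{\kappa}{\theta\tau}, \qquad
\partial_\kappa \log \frac{\theta+\kappa}{\theta-\kappa} = \frac2\theta, \qquad
\partial_\kappa \epsilon = \frac{\tau}{\theta^3}.
\end{equation}
At time $\tau_1$ we have
$\int_M (\Delta l_\kappa - |\nabla l_\kappa|^2) \, d\mu_1 = 0$, so by
(\ref{3.2}),
\[
\partial_\tau \log \tV_\kappa = \frac12 \int_M (B(l_\kappa) - A(l_\kappa)) \,
d\mu_1 = \frac{1-\epsilon}{2} \int_M B(l_\kappa) \, d\mu_1.
\]
With (\ref{5.1}) and (\ref{6.3}), this gives
\[
\partial_\tau \cN_\kappa = \frac{j_+ - 2\kappa \cN_\kappa}{2\theta\tau}.
\]
By (\ref{5.3}) and (\ref{5.5}), at time $\tau_1$ the difference
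$\phi_- - \phi_+$ is the constant $-p \, \cN_\kappa$. Therefore
$\tau B(\phi_-) = \tau B(\phi_+) - p \, \cN_\kappa$, and
\[
\frac{j_-}{\theta-\kappa} = \frac{j_+ - 2\kappa \cN_\kappa}{\theta+\kappa}.
\]
The first formula in (\ref{6.1}) follows.

For the second, put $\eta = \partial_\kappa l_\kappa$. Differentiating
$A(l_\kappa) = \epsilon B(l_\kappa)$ in $\kappa$ gives
\[
\cP_+ \eta + \frac{1-\epsilon}{2\tau} \, \eta =
\frac{\tau}{2\theta^3} \, B(l_\kappa).
\]
The logarithmic $\tau$-derivative of $\theta + \kappa$ is
$\frac{1-\epsilon}{2\tau}$. Hence, by (\ref{3.3}),
\begin{equation} \label{6.4}
\frac{d}{ds} \left( (\theta+\kappa) \int_M \eta \, dc \right) = -j_+.
\end{equation}
We claim that $\int_M \eta \, dc \to 0$ as $\tau \to 0$. Indeed,
\[
\eta = \frac{\partial_\kappa p}{p} \left( l_\kappa - \frac{np}{2} \right) -
p \, \frac{\partial_\kappa U}{U}.
\]
As $\partial_\kappa p = O(\tau)$, the integral of the first term tends to
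zero by Lemma \ref{lem2}. For the second term, let $U'$ be the kernel for a
nearby parameter $\kappa'$, with coefficients $\epsilon'$ and $q_+'$, and
keep $V$ fixed. From (\ref{2.2}),
\[
\int_M U' V \, \dvol \, \bigg|_\tau = 1 + \int_0^\tau \int_M U' \left(
(\epsilon' - \epsilon) \Delta V - (q_+' - q_+) S V \right) \dvol \, d\tau'.
\]
Differentiate at $\kappa' = \kappa$. Since $V$ is smooth up to $\tau = 0$ and
$\int_M U \, \dvol$ is bounded, we get
$\int_M V \, \partial_\kappa U \, \dvol = O(\tau)$. This proves the claim.

Integrating (\ref{6.4}), we find that at time $\tau_1$,
\[
\partial_\kappa \log \tV_\kappa = -\int_M \eta \, d\mu_1 =
-\frac{1}{\theta+\kappa} \left( \frac1\kappa - \frac1\theta \right) \bar j_+.
\]
Then (\ref{5.1}) and (\ref{6.3}) give
\[
\partial_\kappa \cN_\kappa = \frac{2\kappa \cN_\kappa - \bar j_+}{\kappa\theta}.
\]
Integrating (\ref{3.6}) and using the equality in (\ref{5.4}) at $\tau_1$, we
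have $2\kappa \cN_\kappa(\tau_1) = \bar j_+ + \bar j_-$. The second formula
in (\ref{6.1}) follows.

Finally, $j_-$ is nonpositive and nonincreasing in $\tau$. Thus
$j_-(\tau_1) \le \bar j_- \le 0$, which is (\ref{6.2}).
\end{proof}

It remains to identify the two ends of the family.

\begin{proposition} \label{prop7}
For each $\tau \in (0,T]$, we have
$\lim_{\kappa \to \infty} \cN_\kappa(\tau) = \cN(\tau)$.
\end{proposition}
\begin{proof}
As $\kappa \to \infty$, the coefficients of (\ref{1.5}) converge smoothly to
those of the conjugate heat equation $\partial_\tau K = \Delta K - SK$. So
$U(\tau)$ converges uniformly to the positive function $K(\tau)$. We have
$\frac{d}{d\tau} \int_M U \, \dvol = -q_- \int_M SU \, \dvol$ and
$q_- = O(\kappa^{-4})$. Hence $\int_M U \, \dvol = 1 + O(\kappa^{-4})$. Since
$1-p \sim \tau/(4\kappa^2)$,
\[
\int_M U^p \, \dvol = 1 - (1-p) \int_M U \log U \, \dvol + O((1-p)^2).
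\]
Substitute this into (\ref{1.6}).
\end{proof}

Let $l(y,\tau)$ be $\frac{1}{2\sqrt\tau}$ times the least $\cL$-length of a
curve from $(x_0,0)$ to $(y,\tau)$. We recall that $l$ is locally Lipschitz
for $\tau > 0$, that $A(l) = 0$ almost everywhere and that $B(l) \le 0$ in
the sense of distributions. See \cite[Section 7]{Perelman} and \cite{KL} for
Ricci flow, and \cite{Muller} for flows with $\cD \ge 0$.

\begin{proposition} \label{prop8}
For $0 < \kappa < \infty$, we have
$\cN_\kappa \le \log \tV \le (1-p) \, \cN_\kappa$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor3}, $A(l_\kappa) = \epsilon B(l_\kappa) \le 0$. As in
\cite[Section 9]{Perelman}, this implies that along any curve $\gamma$,
\[
\frac{d}{d\tau} \left( 2\sqrt\tau \, l_\kappa(\gamma(\tau),\tau) \right) \le
\sqrt\tau \left( S - |\nabla l_\kappa|^2 + 2\langle \nabla l_\kappa,
\dot\gamma \rangle \right) \le \sqrt\tau \, (S + |\dot\gamma|^2).
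\]
Take $\gamma$ to be a minimizing $\cL$-geodesic that starts at $(x_0,0)$.
Then $d(\gamma(\tau)) = O(\sqrt\tau)$, so $l_\kappa(\gamma(\tau),\tau)$ stays
bounded as $\tau \to 0$, by (\ref{5.2}). Integrating gives $l_\kappa \le l$.
Hence $\tV \le \tV_\kappa$, which is the second inequality.

For the first, put
$W = p^{n/2} \exp \left( \frac{\theta-\kappa}{2\kappa} \, l \right)$. By the
observation preceding (\ref{3.2}), in the sense of distributions we have
\[
\partial_\tau W + \epsilon \Delta W - q_- S W =
\frac{\theta-\kappa}{4\kappa} \, (A(l) + \epsilon B(l)) \, W \le 0.
\]
Therefore $\int_M UW \, \dvol$ is nonincreasing in $\tau$. Testing $\cL$ on
$g(0)$-geodesics, parametrized linearly in $\sqrt\tau$, gives
$l \le C(d^2/\tau + \tau)$. As $\theta - \kappa \le \tau/(2\kappa)$, we get
$W \le \exp(C'(d^2 + \tau))$. Letting $\tau \to 0$ shows that
$\int_M UW \, \dvol \le 1$ at all times. Since
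$\frac{p}{1-p} = \frac{2\kappa}{\theta-\kappa}$, H\"older's inequality now
gives
\[
\int_M U^p \, \dvol \le \left( \int_M W^{-\frac{p}{1-p}} \, \dvol
\right)^{1-p} = p^{-\frac{np}{2}} \left( \int_M e^{-l} \, \dvol \right)^{1-p}.
\]
Substituting this into (\ref{1.6}) yields $\cN_\kappa \le \log \tV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
At a fixed time, $p \to 0$ as $\kappa \to 0$. So Proposition \ref{prop8}
gives continuity at $\kappa = 0$, as well as the first inequality in
(\ref{1.7}). Proposition \ref{prop7} gives continuity at $\kappa = \infty$.
The monotonicity in $\tau$ and in $\kappa$ then follows from Propositions
\ref{prop5} and \ref{prop6}.

For the second inequality in (\ref{1.7}), fix $(\kappa_*,\tau_*)$ and let $t$
be the value of $p\tau$ there. The curve on which $p\tau = t$ is
\[
\tau(\kappa) = t + \frac{t^2}{4\kappa^2}.
\]
For $\kappa \ge \kappa_*$ it has $t < \tau(\kappa) \le \tau_*$. On this
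curve, $\theta - \kappa = t/(2\kappa)$ and
$d\tau/d\kappa = -2(\theta-\kappa)^2/\kappa$. By (\ref{6.2}),
$\cN_\kappa(\tau(\kappa))$ is nondecreasing in $\kappa$. Thus for
$\kappa \ge \kappa_*$,
\[
\cN_{\kappa_*}(\tau_*) \le \cN_\kappa(\tau(\kappa)) \le \cN_\kappa(t).
\]
Let $\kappa \to \infty$ and apply Proposition \ref{prop7}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The first inequality in (\ref{1.8}) is $\cN_\infty \le \cN_0$. The second
follows from (\ref{1.7}), because $p$ takes every value in $(0,1)$ as
$\kappa$ varies with $\tau$ fixed.

For an ancient flow, both limits exist by monotonicity. They are nonpositive,
since Proposition \ref{prop8} implies that $\cN_\kappa \le 0$ for
$0 < \kappa < \infty$. By (\ref{1.8}), for every $p \in (0,1)$,
\[
\lim_{\tau \to \infty} \cN(\tau) \le \lim_{\tau \to \infty} \log \tV(\tau) \le
(1-p) \lim_{\tau \to \infty} \cN(\tau).
\]
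Let $p \to 0$.
\end{proof}

\end{document}
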